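\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\supp}{supp}

\title{How to tropicalize a curve of genus $g$ in degree $g+3$}
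\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every curve over a non-Archimedean field has projective embeddings whose tropicalizations reproduce a given Berkovich skeleton. Mumford curves even have embeddings with smooth tropicalization. We determine the smallest degree in which such embeddings always exist. In genus $g\geq 2$ it equals $g+3$ for both problems, the number that appears in Halphen's theorem on space curves. The bound of Kawaguchi and Yamaki for the first problem is $3g-1$.

More precisely, a line bundle of degree $g+3$ with general reduction embeds the curve in $\PP^3$, and linear forms on this $\PP^3$ suffice to represent every skeleton faithfully. For a Mumford curve, any finite set of linear forms can be enlarged to one with smooth tropicalization. The latter statement holds for all line bundles of degree at least $2g+1$, and this bound is optimal as well.
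\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A projective curve $X$ over a non-Archimedean field has one tropicalization for each choice of coordinates, and most choices lose information. Cycles of the analytic curve $X^{\an}$ get contracted, edges get folded, and the resulting polyhedral complex has singularities that $X$ does not have. These defects can be removed by passing to other embeddings, usually at the price of a larger degree. In this paper we compute how large the degree has to be.

The corresponding algebraic question has a classical answer. Every line bundle of degree at least $2g+1$ on a curve of genus $g$ is very ample. If we are free to choose the bundle, then degree $g+3$ is enough by a theorem of Halphen~\cite[Proposition IV.6.1]{Har77}, and hyperelliptic curves of genus $g\geq2$ have no embedding of smaller degree.

On the tropical side there are two standard requirements. The first is \emph{faithfulness}: a prescribed finite subgraph of $X^{\an}$ should map isometrically into the tropical curve. Payne showed that $X^{\an}$ is the inverse limit of the tropicalizations of $X$~\cite{Pay09}, and Baker, Payne and Rabinoff proved that every finite subgraph is faithfully represented by one of them~\cite{BPR16}. The second requirement is \emph{smoothness}: the whole tropical curve should look locally like a tropical line. Jell proved that $X$ has a smooth tropicalization exactly when it is a Mumford curve~\cite{Jel20}. Baker and Rabinoff~\cite{BR15} and Gunn and Jell~\cite{GJ19} obtained faithful tropicalizations in ambient dimension three. These constructions are not designed to keep the degree small.

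The closest work to ours is that of Kawaguchi and Yamaki~\cite{KY21}. They proved that, for $g\geq2$, the sections of any line bundle of degree at least $3g-1$ faithfully represent any given skeleton. Their theorem does not give smoothness, because the zeros of the chosen sections add new ends to the tropical curve. Small genus is better understood. Chan and Sturmfels realize every Tate curve as a tropically smooth plane cubic~\cite{CS13}, Wagner treats Mumford curves of genus two~\cite{Wag17}, and Hahn, Markwig, Ren and Tyomkin decide which trivalent graphs of genus three come from faithfully tropicalized quartics~\cite{HMRT21}. On an abstract metric graph, divisors of degree $2g+1$ are very ample~\cite{HMY12,Ami13}, but the piecewise linear functions involved need not lift to sections on a given curve.

This leaves two questions open. What is the least degree in which all curves of genus $g$ have faithful tropicalizations? What is the least degree in which all Mumford curves of genus $g$ have smooth ones?

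We prove that the answer to both questions is $g+3$, for all $g\geq2$ and in all characteristics. Theorem~\ref{thm:faithful} states that a line bundle of degree $g+3$ with general reduction embeds $X$ in $\PP^3$, and that every skeleton is faithfully represented by finitely many linear forms. Theorem~\ref{thm:smooth} states that for a Mumford curve we can go on adding linear forms until the tropicalization is smooth. It also shows that no generality is needed for Mumford curves once the degree reaches $2g+1$. In particular, the analytification of a Mumford curve is an inverse limit of smooth tropical curves of degree $g+3$. The lower bound is Proposition~\ref{pr:sharp}. Unlike its algebraic counterpart, it is attained on a Zariski dense set of curves.

Our method is to move a single zero. A section of a bundle of degree $g+3$ can be made to vanish at three points, and we have no direct control over its other $g$ zeros. To study two points $x$ and $y$ of the skeleton, we put one prescribed zero in general position next to $x$, and another next to $y$. This forces the $g$ uncontrolled zeros into a rigid position. We then move the third prescribed zero around $x$. The resulting sections give local coordinates at $x$, and they separate $x$ from $y$. The use of break divisors to locate uncontrolled zeros is taken from~\cite{BR15,Jel20}.

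\smallskip

The paper has four further sections. Section~\ref{sec:prelim} recalls skeleta, linear re-embeddings and the reduction of line bundles. In Section~\ref{sec:faithful} we define general line bundles, develop the moving zero construction and prove Theorem~\ref{thm:faithful}. Section~\ref{sec:mumford} applies the construction to Mumford curves. Section~\ref{sec:examples} contains the examples which show that our bounds cannot be improved.

\section{Preliminaries and motivation}\label{sec:prelim}

We fix an algebraically closed field $K$ that is complete for a nontrivial non-Archimedean absolute value. Its value group $\Lambda=-\log|K^*|$ is dense in $\RR$. We let $X$ be a smooth connected projective curve over $K$ of genus $g\geq1$. All sections of line bundles are understood to be nonzero.

\subsection{Berkovich skeleta}\label{ssec:skeleta}
Our reference for the following facts is~\cite{BPR13}. Let $\Gamma\subset X^{\an}$ be the minimal skeleton and $\tau\colon X^{\an}\to\Gamma$ the retraction. We say that $\xi$ \emph{lies over} $\tau(\xi)$. Each point $v$ of type 2 has a residue curve $C_v$ of genus $g_v$, and we assign genus zero to all other points. A point of $\Gamma$ of genus zero has valency at least two.

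We fix a finite nonempty set $V\subset\Gamma$ of type 2 points, the \emph{vertices}, which contains all points of positive genus and all points of valency other than two. The components of $\Gamma\smallsetminus V$ are the \emph{open edges}. We write $\ell$ for length. The type 2 points of $\Gamma$ are those whose distance to $V$ lies in $\Lambda$, and we call them \emph{rational}. If $h$ is the first Betti number of $\Gamma$, then the divisor
\[
W=\sum_{v\in V}g_v\,v
\]
has degree $g-h$. The curve $X$ is a \emph{Mumford curve} when $W=0$.

A \emph{branch} is a connected component of $X^{\an}\smallsetminus\Gamma$. It is an open disc attached to a rational point $v$ of $\Gamma$. The closed points of $C_v$ correspond to the tangent directions at $v$. Finitely many of them, the \emph{edge directions}, point along $\Gamma$. We identify the remaining ones with the branches at $v$. For a divisor $A$ on $X$, we write $\red_v A$ for the divisor on $C_v$ whose coefficient at a branch $B$ is the degree of $A|_B$, and whose coefficient at each edge direction is zero.

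Let $F$ be a continuous piecewise affine function on $\Gamma$ with integer slopes. We write $F_\nu$ for its outgoing slope in the direction $\nu$. The divisor $\dv F$ has coefficient $-\sum_\nu F_\nu$ at $x$, where $\nu$ runs over the directions of $\Gamma$ at $x$.

Now let $f\in K(X)^*$ and $F=-\log|f|$. The slope formula~\cite[Theorem 5.15]{BPR13} gives the following.
\begin{enumerate}[(S1)]
\item The function $F|_\Gamma$ is piecewise affine with integer slopes, and $\dv(F|_\Gamma)=\tau_*\dv f$.
\item For $v\in V$, the divisor $\red_v(\dv f)+\sum_\nu F_\nu\,\nu$ is principal on $C_v$. The sum runs over the edge directions at $v$.
\item Let $B$ be a branch at $x$, and let $\xi\in B$. If $(\dv f)|_B=0$, then $F(\xi)=F(x)$. If $(\dv f)|_B=p$ is a single point, then $F(\xi)=F(x)+\ell([x,\xi]\cap[x,p])$.
\end{enumerate}

For a finite set $P\subset X(K)$, we let $\Gamma_P$ be the union of $\Gamma$ and the paths $[\tau(p),p]$ with $p\in P$. Every skeleton of $X^{\an}$, with or without ends, is contained in some $\Gamma_P$.

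\subsection{Linear re-embeddings, faithfulness and smoothness}\label{ssec:linear}
Let $L$ be a globally generated line bundle of degree $d$. A finite spanning set $S=\{s_0,\dots,s_N\}$ of $H^0(X,L)$ defines a continuous map to tropical projective space,
\[
\trop_S\colon X^{\an}\to\mathbb{TP}^N,\qquad \xi\mapsto\big[-\log|s_0(\xi)|:\dots:-\log|s_N(\xi)|\big].
\]
We denote its image by $\Trop_S(X)$. A \emph{ratio} of $S$ is a function $-\log|s/s'|$ with $s,s'\in S$.

If $L$ is very ample, then $S$ embeds $X$ in $\PP^N$ with degree $d$. Enlarging $S$ is a \emph{linear re-embedding}, an operation that Cueto and Markwig use to improve tropicalizations of plane curves~\cite{CM16}. It changes neither the degree of the curve nor the dimension of its linear span.

\begin{definition}
The set $S$ is \emph{faithful on $\Gamma_P$} if $\trop_S$ is injective on $\Gamma_P$ and has a primitive integer derivative on each segment where it is affine.
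\end{definition}

\begin{definition}[see~\cite{Jel20}]
A tropical curve in $\mathbb{TP}^N$ is \emph{smooth} if all its edges have multiplicity one, all its points at infinity have valency one, and the primitive edge vectors at each finite vertex of valency $n$ generate a saturated sublattice of rank $n-1$.
\end{definition}

For a finite set $\mathcal T$, we write $\ZZ^{\mathcal T}_0$ for the lattice of integer vectors indexed by $\mathcal T$ with sum zero. We will certify smoothness by the next criterion.

\begin{lemma}\label{lm:criterion}
Assume that $L$ is very ample, and let $P$ be the set of all zeros of the sections in $S$. Suppose that $S$ is faithful on $\Gamma_P$. Suppose also that, for each $\xi\in\Gamma_P\smallsetminus P$, the slope vectors of the ratios generate $\ZZ^{\mathcal T}_0$, where $\mathcal T$ is the set of directions of $\Gamma_P$ at $\xi$. Then $\Trop_S(X)$ is smooth.
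\end{lemma}
\begin{proof}
The map $\trop_S$ factors through the retraction onto $\Gamma_P$, so it identifies $\Gamma_P$ with $\Trop_S(X)$. The points at infinity are the images of the points of $P$, and they have valency one. By~\cite{BPR16}, the multiplicity of an edge is the sum of the stretching factors of the edges of $\Gamma_P$ that cover it. Hence all multiplicities equal one.

The characters of the torus of $\PP^N$ form the lattice $\ZZ_0^{N+1}$, and taking slopes at $\xi$ gives a surjection $\ZZ^{N+1}_0\to\ZZ^{\mathcal T}_0$. Its dual is a split injection of $\ZZ^{\mathcal T}/\ZZ(1,\dots,1)$ that sends the standard generators to the primitive edge vectors at $\trop_S(\xi)$. This is the condition at finite vertices.
\end{proof}

\subsection{Line bundles and their reductions}\label{ssec:bundles}
Let $L\cong\cO_X(A)$ have degree $d$. By (S1), the linear equivalence class of $\tau_*A$ on $\Gamma$ depends only on $L$. We write $|L|_\Gamma$ for the set of effective divisors in this class. Their points need not be rational. For $D=\tau_*A+\dv F$ and $v\in V$, we put
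\[
L_v(D)=\cO_{C_v}\Big(\red_vA-\sum_\nu F_\nu\,\nu\Big).
\]
This is the reduction of $L$ to the metrized complex of $X$, as in~\cite{AB15}. The bundle $L_v(D)$ has degree $D(v)$, and by (S2) its isomorphism class does not depend on $A$. For any $F$, and for any section $s$ of $L$, we have
\begin{equation}\label{eq:twist}
L_v(D+\dv F)\cong L_v(D)\Big(-\sum_\nu F_\nu\,\nu\Big),\qquad L_v(\tau_*\dv s)\cong\cO_{C_v}(\red_v\dv s).
\end{equation}

By a \emph{cycle} we mean an oriented simple closed path $\gamma$ in $\Gamma$. If a point $z$ lies in an open edge of $\gamma$, we let $I_\gamma(z)$ be the length of the part of this edge that precedes $z$. For all other points we put $I_\gamma(z)=0$. We extend $I_\gamma$ additively to divisors.

\begin{lemma}\label{lm:finite}
Let $D$ and $D'=D+\dv F$ belong to $|L|_\Gamma$. Then all slopes of $F$ have absolute value at most $d$. For each cycle $\gamma$ we have
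\[
I_\gamma(D')-I_\gamma(D)=\sum_{e\subset\gamma}n_e\,\ell(e)\qquad\text{for some integers } |n_e|\leq d.
\]
In particular, $I_\gamma(D)$ and $L_v(D)$ take only finitely many values as $D$ runs over $|L|_\Gamma$.
\end{lemma}
\begin{proof}
For general $c\in\RR$, the slopes of $F$ along the segments leaving $\{F\leq c\}$ are positive. They add up to the degree of $D-D'$ on this set, which is at most $d$. This bounds the slopes.

Let $e$ be an edge of $\gamma$, and let $-n_e$ be the slope of $F$ just before its endpoint. Integration by parts shows that $F$ increases along $e$ by $-n_e\ell(e)+I_\gamma((D'-D)|_e)$. These increments add up to zero around $\gamma$.
\end{proof}

Finally, we need the existence of \emph{break divisors}~\cite{MZ08}, \cite[Theorem 1.1]{ABKS14}. Every divisor of degree $h$ on $\Gamma$ is linearly equivalent to a sum $\sum_{e\notin T}b_e$, where $T$ is a spanning tree and each $b_e$ lies on the closed edge $e$.

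\section{Constructing faithful tropicalizations}\label{sec:faithful}

In this section $X$ is an arbitrary curve. We impose two conditions on the line bundle, one on the graph $\Gamma$ and one on the residue curves.

\begin{definition}\label{def:general}
A line bundle $L$ of degree $d\geq g$ is \emph{general} if every $D\in|L|_\Gamma$ has the following two properties.
\begin{enumerate}[(G1)]
\item We have $I_\gamma(D)\neq0$ for each cycle $\gamma$. In other words, $D$ meets an open edge of every cycle.
\item Let $v$ be a vertex of positive genus, let $Y$ be zero or an edge direction at $v$, and let $Z$ be an effective divisor on $C_v$ of degree at most two. If $L_v(D)(-Y-Z)$ has degree at least $g_v-1+|\supp Z|$, then it is non-special.
\end{enumerate}
\end{definition}

Lemma~\ref{lm:exist} below shows that general line bundles exist in every degree $d\geq g$. Here is our first main result.

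\begin{theorem}\label{thm:faithful}
Let $L$ be a general line bundle of degree $d\geq g+3$ on $X$. Then $L$ is non-special and very ample, so it embeds $X$ in $\PP^{d-g}$. For every finite set $P\subset X(K)$, there is a finite spanning set of $H^0(X,L)$ that is faithful on $\Gamma_P$.
\end{theorem}

\begin{corollary}\label{cor:limit}
For $L$ as in Theorem~\ref{thm:faithful}, the map $X^{\an}\to\varprojlim_S\Trop_S(X)$ is a homeomorphism, where $S$ runs over the finite spanning sets of $H^0(X,L)$.
\end{corollary}

We prove both statements at the end of the section, after a sequence of lemmas. The first one produces general bundles. Its second half is Halphen's dimension count, carried out on the residue curves.

\begin{lemma}\label{lm:exist}
General line bundles exist in every degree $d\geq g$.
\end{lemma}
\begin{proof}
Fix a spanning tree $T$. Let $A$ be the sum of $d-g$ fixed points, one point over each open edge outside $T$, and $g_v$ points over each vertex $v$. We claim that $L=\cO_X(A)$ is general for suitable choices of the last $g$ points.

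Every cycle $\gamma$ has an edge outside $T$. Thus $I_\gamma(\tau_*A)$ is a nonconstant affine function of the positions of the $h$ points on these edges. Since $\Lambda$ is dense, we can choose rational positions for which no $I_\gamma(\tau_*A)$ has the form $\sum n_e\ell(e)$ with integers $|n_e|\leq d$. Then (G1) holds by Lemma~\ref{lm:finite}.

Consider line bundles $N$ of a fixed degree on $C_v$, and effective divisors $Z$ with $j$ distinct points of fixed multiplicities. Suppose that $N(-Z)$ is special of degree at least $g_v-1+j$. Then $N\cong\omega_{C_v}(Z-E)$ for an effective divisor $E$ of degree at most $g_v-1-j$. Such bundles $N$ lie in a subvariety of dimension at most $g_v-1$ of the Picard variety. By~\eqref{eq:twist} and Lemma~\ref{lm:finite}, each bundle $L_v(D)(-Y)$ is a twist of $\cO_{C_v}(\red_vA)$ by one of finitely many divisors, and this finite list does not depend on $A$. So (G2) holds as soon as $\cO_{C_v}(\red_vA)$ avoids finitely many proper subvarieties. This is the case when the $g_v$ points over $v$ lie in general branches.
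\end{proof}

The next lemma locates the zeros of a section of a bundle of degree $g$. Its proof is a form of Dhar's burning argument~\cite{Dha90}, adapted to metrized complexes as in~\cite{AB15}.

\begin{lemma}\label{lm:rigid}
Let $M$ be a line bundle of degree $g$. Suppose that $|M|_\Gamma$ contains a divisor $E=W+\sum_{e\notin T}b_e$, where $T$ is a spanning tree and each $b_e$ lies in the open edge $e$. Assume that $M_v(E)(-\nu)$ has no sections whenever $v$ is a vertex of positive genus and $\nu$ is an edge direction at $v$. Then $\tau_*\dv s=E$ for every section $s$ of $M$.
\end{lemma}
\begin{proof}
Write $\tau_*\dv s=E+\dv F$, and let $\Omega\subset\Gamma$ be the set where $F$ is minimal. At a point $z\in\Omega$, the outgoing slopes of $F$ are nonnegative and their sum is at most $E(z)$. They all vanish if $E(z)=0$.

They also vanish if $z$ has positive genus. Indeed, the bundle $M_z(E)(-\sum F_\nu\nu)$ has a section by~\eqref{eq:twist}, so a positive slope $F_\nu$ would give a section of $M_z(E)(-\nu)$.

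If $z=b_e$, then at least one of the two slopes vanishes. Therefore $\Omega$ meets $\Gamma\smallsetminus\{b_e:e\notin T\}$ in a nonempty subset that is open and closed. This complement is connected and dense, so $F$ is constant.
\end{proof}

The remaining lemmas will be used again in Section~\ref{sec:mumford}, so we prove them under two alternative hypotheses.

\begin{convention}\label{conv}
From now on $L$ is a line bundle of degree $d$, we put $m=d-g-1$, and one of the following holds:
\begin{enumerate}[(A)]
\item $L$ is general and $d\geq g+3$;
\item $X$ is a Mumford curve and $d\geq2g+1$.
\end{enumerate}
\end{convention}

We first choose the positions of $m$ auxiliary zeros on the graph.

\begin{lemma}\label{lm:position}
Let $x,y\in\Gamma$ be arbitrary points, possibly equal. There are rational points $a_1,\dots,a_m$, a spanning tree $T$, and points $b_e$ in the open edges $e\notin T$, such that
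\[
D=x+\sum_{i=1}^ma_i+W+\sum_{e\notin T}b_e
\]
belongs to $|L|_\Gamma$ and the following conditions hold.
\begin{enumerate}[(i)]
\item If $x$ has positive genus, then $a_1=x$. If $y$ has positive genus, then $a_2=y$.
\item Each $a_i$ either lies in an open edge, or has positive genus and belongs to $\{x,y\}$.
\item The points $b_e$ and those $a_i$ that lie in open edges are pairwise distinct, and they differ from $x$ and $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (A) we have $m\geq2$. We attach $a_2$ to $y$, and all other $a_i$ to $x$. A point attached to $z$ is placed at $z$ if $z$ has positive genus. Otherwise it is placed in an open edge whose closure contains $z$. In case (B) we have $m\geq g=h$. We place all the $a_i$ in open edges, with at least one in each edge outside some spanning tree. Then every cycle passes through some $a_i$.

Call $a_i$ \emph{mobile} if it lies in an open edge. Let $\gamma$ be a cycle through a mobile point, and let $z$ be a vertex, one of $x,y$, or one of the $a_j$. We impose the condition
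\begin{equation}\label{eq:avoid}
I_\gamma\Big(x+\sum_ia_i+z\Big)\notin I_\gamma(|L|_\Gamma).
\end{equation}
The left side is an affine function of the positions of the mobile points, in which each mobile point on $\gamma$ has coefficient $\pm1$ or $\pm2$. The set on the right is finite by Lemma~\ref{lm:finite}. Hence all the conditions~\eqref{eq:avoid} hold outside finitely many hyperplanes. We choose rational positions that satisfy them, and for which the mobile points are distinct and differ from $x$ and $y$.

The class of $L$ on $\Gamma$, minus $x+\sum a_i+W$, has degree $h$. Let $\sum_{e\notin T}b_e$ be a break divisor in this class. This defines $D\in|L|_\Gamma$. It remains to show that no $b_e$ belongs to $V\cup\{x,y,a_1,\dots,a_m\}$.

Suppose that $b_e$ does, and let $\gamma$ be the cycle in $T\cup e$. The other points $b_{e'}$ avoid the open edges of $\gamma$, so $I_\gamma(D)=I_\gamma(x+\sum a_i+b_e)$. By~\eqref{eq:avoid}, the cycle $\gamma$ contains no mobile point. In case (B) this is already a contradiction. In case (A), the placement of $a_1$ and $a_2$ shows that neither $x$ nor $y$ lies in an open edge of $\gamma$. Then $b_e$ is a vertex and $I_\gamma(D)=0$, contrary to (G1).
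\end{proof}

We keep the data of Lemma~\ref{lm:position} and let the point $x$ move. Put $\Phi=V\cup\{x,y\}\cup\supp D$. Choose a positive $\varepsilon\in\Lambda$ such that every component of $\Gamma\smallsetminus\Phi$ is longer than $6\varepsilon$. For each $e\notin T$, let $\gamma_e$ be the cycle in $T\cup e$, with either orientation.

Let $z$ be a point within distance $2\varepsilon$ of $x$, and let $c_e$ be the signed length of the part of the path $[x,z]$ that runs along $\gamma_e$. We obtain a point $b_e(z)$ by moving $b_e$ by $-c_e$ along $\gamma_e$. The chain $[x,z]+\sum_e[b_e,b_e(z)]$ has signed length zero along each $\gamma_e$. Therefore there is a continuous function $G_z$ on $\Gamma$ with slope one along these paths and slope zero elsewhere. It satisfies
\begin{equation}\label{eq:moved}
D+\dv G_z=z+\sum_ia_i+W+\sum_{e\notin T}b_e(z).
\end{equation}

We now lift these divisors to $X$. A \emph{marking} of $(x,y)$ is a pair $(B,B')$, where $B$ is a branch at $x$ or the empty set, and $B'$ is a branch at $y$ or the empty set. We allow $B=B'$.

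\begin{lemma}\label{lm:lift}
Fix a marking $(B,B')$. There is a divisor $Q=q_1+\dots+q_m$ with $\tau(q_i)=a_i$ and, if $x$ has positive genus, a branch $B_0$ at $x$ other than $B$ and $B'$, with the following property.

Let $p\in X(K)$ lie over a point $z$ within distance $2\varepsilon$ of $x$. If $z$ has positive genus, assume that $p\in B\cup B_0$. Then $L$ has a section $s_p$ with $\dv s_p\geq p+Q$. Every such section satisfies
\[
\tau_*\dv s_p=D+\dv G_z,
\]
and $\dv s_p-p$ has no point in $B\cup B'$.
\end{lemma}
\begin{proof}
We lift the mobile points arbitrarily. Let $v$ be a vertex of positive genus. Consider the bundles $L_v(D')(-Y-Z)$, where $D'\in|L|_\Gamma$, the divisors $Y$ and $Z$ are as in (G2), and $Z$ is supported on the marked branches at $v$. There are finitely many of them, by Lemma~\ref{lm:finite}.

A non-special bundle of degree $g_v-1+j$ has a $j$-dimensional space of sections, and none of these sections vanishes at $j$ general points. We choose the branches of the $q_i$ over $v$, together with $B_0$ if $v=x$, so general that this holds for every non-special bundle in our list and every subset of the chosen branches of the appropriate size. We also take the chosen branches distinct and unmarked.

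The bundle $M=L(-p-Q)$ has degree $g$, so it has a section by Riemann--Roch. By~\eqref{eq:moved}, the set $|M|_\Gamma$ contains $E=W+\sum b_e(z)$. With $D'=D+\dv G_z$ we have
\[
M_v(E)\cong L_v(D')\big(-\red_v(p+Q)\big).
\]
Let $v$ have positive genus, and let $\nu$ be an edge direction or a marked branch at $v$. We write
\[
\red_v(p+Q)+\nu=Y+Z+R,
\]
where $Y$ is zero or an edge direction, $Z$ is supported on marked branches, and $R$ is a sum of distinct chosen branches. Only $p$ and $\nu$ can contribute to $Z$, so $\deg Z\leq2$. By Lemma~\ref{lm:position}(i), there are at least as many points $q_i$ over $v$ as marked branches at $v$. Thus $\deg R\geq|\supp Z|$.

The bundle $L_v(D')(-Y-Z)$ has degree $g_v-1+\deg R$, so it is non-special by (G2). By our choice of branches, its twist by $-R$ has no sections. This twist is $M_v(E)(-\nu)$.

Taking for $\nu$ the edge directions, we see that Lemma~\ref{lm:rigid} applies. It gives the formula for $\tau_*\dv s_p$. Taking for $\nu$ a marked branch at a vertex of positive genus, we see from~\eqref{eq:twist} that no section of $M$ vanishes in this branch. The divisor $Q$ avoids it too. Finally, if $x$ or $y$ has genus zero, then no point of $\dv s_p-p$ lies over it, by~\eqref{eq:moved} and the choice of $\varepsilon$.
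\end{proof}

We call a section of $L$ \emph{simple} if its $d$ zeros lie over $d$ distinct points of $\Gamma$. The following proposition collects everything that we need from the construction.

\begin{proposition}\label{pr:local}
Any $x,y\in\Gamma$ have open neighborhoods $U\ni x$ and $U'\ni y$ in $\Gamma$, with $U\cap V\subset\{x\}$ and $U'\cap V\subset\{y\}$, that satisfy the following. For each marking $(B,B')$ there is a finite nonempty set $S(x,y;B,B')$ of sections of $L$ such that:
\begin{enumerate}[(1)]
\item no section in the set vanishes in $B\cup B'$, or over a point of $U\cup U'$ of genus zero;
\item if $x\neq y$, then some sum of ratios of the set is constant on $U$ and on $U'$, with two different values;
\item if $x=y$, then $U=U'$ and the ratios separate the points of $U$. At each point of $U$ of genus zero, their slope vectors generate $\ZZ^{\mathcal T}_0$, where $\mathcal T$ is the set of directions of $\Gamma$ at this point.
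\end{enumerate}
Furthermore:
\begin{enumerate}[(1)]\setcounter{enumi}{3}
\item if $x=y$ and $p\in B\cap X(K)$, then $L$ has a section whose divisor restricts to $p$ on $B\cup B'$.
\end{enumerate}
If $X$ is a Mumford curve, all these sections can be taken simple.
\end{proposition}
\begin{proof}
We use the sections $s_p$ of Lemma~\ref{lm:lift}. Statement (4) is part of that lemma. If $W=0$, then these sections are simple by~\eqref{eq:moved}. By (S1), we have on $\Gamma$
\begin{equation}\label{eq:ratio}
-\log|s_p/s_{p'}|=G_{\tau(p)}-G_{\tau(p')}+\text{constant}.
\end{equation}

Let $\nu_1,\dots,\nu_n$ be the directions of $\Gamma$ at $x$. In direction $\nu_i$, choose a rational point $x_i\neq x$ within distance $\varepsilon$ of $x$. Let $x_i'$ be the rational point that lies $\varepsilon$ farther out. Choose $K$-points $p_i$ and $p_i'$ over $x_i$ and $x_i'$. If $x$ has positive genus, choose in addition a $K$-point $p_0\in B_0$. We let $S(x,y;B,B')$ consist of the corresponding sections.

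Let $U$ be the open star around $x$ bounded by the points $x_i$. If $y=x$, put $U'=U$. Otherwise let $U'$ be the open ball of radius $\varepsilon$ around $y$. These sets do not depend on the marking, and (1) follows from Lemma~\ref{lm:lift}.

On $U$, the function $G_{x_i}$ has slope one on the $i$th arm and slope zero on the other arms. The function $G_x$ is constant. If $x$ has genus zero, then $n\geq2$, and (3) follows from~\eqref{eq:ratio} applied to the pairs $(p_i,p_j)$. If $x$ has positive genus, we apply~\eqref{eq:ratio} to the pairs $(p_i,p_0)$ instead.

To prove (2), consider $H=\sum_{i=1}^n(G_{x_i'}-G_{x_i})$, which is a sum of ratios up to a constant. Let $H_0$ be the function that vanishes on $U$, has slope one on each segment $[x_i,x_i']$, and equals $\varepsilon$ elsewhere. The difference $H-H_0$ is locally constant outside the intervals of radius $2\varepsilon$ around the points $b_e$. The complement of these intervals is connected, and it contains $U$ and $U'$. Hence $H$ is constant on $U$ and on $U'$, and the two values differ by $\varepsilon$.
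\end{proof}

Compactness turns these local statements into a global one.

\begin{lemma}\label{lm:global}
The bundle $L$ is non-special and very ample. For each finite set $P\subset X(K)$, there is a finite set $S_1$ of sections with the following property. A finite spanning set $S\supset S_1$ is faithful on $\Gamma_P$ provided that
\begin{itemize}
\item[$(*)$] for all $p,p'\in P$ over the same point of $\Gamma$, possibly equal, the set $S$ has a section whose divisor restricts to $p$ on the union of the branches of $p$ and $p'$.
\end{itemize}
Such sets $S$ exist. If $X$ is a Mumford curve, then $S_1$ can be chosen independent of $P$ and made of simple sections.
\end{lemma}
\begin{proof}
Let $p\in X(K)$. Put $x=y=\tau(p)$, and mark the branch $B$ of $p$. By Proposition~\ref{pr:local}(1), the point $p$ is not a base point of $L$, so the maps $\trop_S$ are defined. By Lemma~\ref{lm:lift}, no section of $L(-p-Q)$ vanishes in $B$. This bundle of degree $g$ therefore has a one-dimensional space of sections. So it is non-special, and then $L$ is non-special too.

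Cover the compact space $\Gamma\times\Gamma$ by finitely many of the sets $U\times U'$ from Proposition~\ref{pr:local}. Let $S_1$ be the union of the corresponding sets $S(x,y;B,B')$, where $B$ and $B'$ are empty or meet $P$. For a Mumford curve we use only the empty marking.

Let $\xi,\eta\in\Gamma_P$, and choose a member $U\times U'$ of the cover that contains $(\tau(\xi),\tau(\eta))$. If $\tau(\xi)$ has positive genus, then it equals $x$, and we mark the branch of $\xi$ if there is one. We treat $\eta$ in the same way. By (1), the resulting subset $S'\subset S_1$ has no zeros in a branch containing $\xi$ or $\eta$. By (S3), its ratios take the same values at $\xi$ and $\tau(\xi)$, and likewise at $\eta$ and $\tau(\eta)$.

Suppose that $\xi\neq\eta$. If $\tau(\xi)\neq\tau(\eta)$, then $S'$ separates $\xi$ from $\eta$ by (2) or (3). So assume that both points lie over $z$. After exchanging them, we have $\xi\notin[z,\eta]$. Choose $p,p'\in P$ with $\xi\in[z,p]$ and $\eta\in[z,p']$. Let $s$ be the section provided by $(*)$, take $s'\in S'$, and put $F=-\log|s/s'|$. Then (S3) gives
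\begin{equation}\label{eq:branch}
F(\xi)-F(z)=\ell([z,\xi])>\ell([z,\eta]\cap[z,p])=F(\eta)-F(z).
\end{equation}
Thus $\trop_S$ is injective on $\Gamma_P$.

The function $F$ has slope one along $[z,p]$. At each point of an open edge of $\Gamma$, the slopes of the ratios generate $\ZZ$ by (3). Here we use that a member of the cover that meets the diagonal has $x=y$, because of (2). Hence all derivatives of $\trop_S$ on $\Gamma_P$ are primitive, and $S$ is faithful.

By (4), we can satisfy $(*)$ with finitely many sections. Taking for $P$ a pair of points shows that $L$ separates points. By (4) again, each point of $X$ is a zero of order one of some section. So $L$ is very ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faithful}]
This is Lemma~\ref{lm:global} in case (A).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
The space $X^{\an}$ is compact and surjects onto each $\Trop_S(X)$. So it suffices to separate two distinct points $\xi,\eta\in X^{\an}$ by ratios of sections. We apply Proposition~\ref{pr:local} to $(\tau(\xi),\tau(\eta))$ and mark the branches of $\xi$ and $\eta$, if any. If $\tau(\xi)\neq\tau(\eta)$, then (1) and (2) separate the two points.

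Otherwise both lie over a point $z$, and we may assume that $\xi\notin[z,\eta]$. Choose a type 2 point $\zeta\in[z,\xi]\smallsetminus[z,\eta]$, and a $K$-point $p$ with $\zeta\in[z,p]$. Let $F$ be the ratio of a section as in (4) and a section as in (1). Then (S3) gives $F(\xi)\geq F(\zeta)>F(\eta)$.
\end{proof}

\section{Smooth tropical Mumford curves}\label{sec:mumford}

Faithfulness on a given graph does not imply smoothness. Each section that we add brings up to $d$ new ends, and these ends may overlap or create singular vertices. The process stops because a simple section already serves as a coordinate along each of its own ends.

\begin{theorem}\label{thm:smooth}
Let $X$ be a Mumford curve of genus $g\geq1$, and let $L$ be a line bundle of degree $d$. Assume that $d\geq2g+1$, or that $L$ is general and $d\geq g+3$. Then $L$ is very ample, and every finite set $S_0$ of sections of $L$ is contained in a finite spanning set $S$ such that $\Trop_S(X)$ is smooth. Moreover, $S$ is faithful on $\Gamma_P$, where $P$ is the set of all zeros of the sections in $S$.
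\end{theorem}

\begin{proof}
Convention~\ref{conv} holds, so $L$ is very ample by Lemma~\ref{lm:global}. We may assume that $S_0$ spans $H^0(X,L)$. For each zero of a section in $S_0$, Proposition~\ref{pr:local}(4) gives a simple section that vanishes there. Let $S$ consist of $S_0$, these simple sections, and the set $S_1$ of Lemma~\ref{lm:global}. Recall that $S_1$ is made of simple sections and does not depend on $P$.

Every $p\in P$ is then a zero of a simple section $\sigma_p\in S$. This section has no other zero over $\tau(p)$, so $(*)$ holds and $S$ is faithful on $\Gamma_P$. It remains to check the lattice condition of Lemma~\ref{lm:criterion} at a point $\xi\in\Gamma_P\smallsetminus P$.

Put $z=\tau(\xi)$. A member of the cover that contains $(z,z)$ gives a subset $S'\subset S_1$. This subset has no zeros over $z$, and it satisfies Proposition~\ref{pr:local}(3) at $z$. Fix $s'\in S'$. We write $\mathbf e_\nu$ for the basis vector that corresponds to a direction $\nu$ of $\Gamma_P$ at $\xi$.

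Suppose first that $\xi\notin\Gamma$, and let $\nu_0$ be the direction towards $\Gamma$. Every other direction $\nu$ leads to some $p\in P$. By (S3), the ratio $-\log|\sigma_p/s'|$ has slope vector $\mathbf e_\nu-\mathbf e_{\nu_0}$. These vectors generate the lattice.

Suppose next that $\xi\in\Gamma$. The ratios of $S'$ have slope zero along all branches at $\xi$, and they generate all vectors of sum zero that are supported on the directions of $\Gamma$. Each remaining direction $\nu$ is a branch that contains some $p\in P$. The ratio $-\log|\sigma_p/s'|$ has slope one along $\nu$ and slope zero along all other branches. Together these vectors generate the lattice.
\end{proof}

\begin{corollary}\label{cor:mumford}
The following conditions on a curve $X$ of genus $g\geq1$ are equivalent:
\begin{enumerate}[(i)]
\item $X$ is a Mumford curve;
\item $X$ has a projective embedding of degree $g+3$ with smooth tropicalization;
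\item $X^{\an}$ is an inverse limit of smooth tropicalizations of $X$ of degree $g+3$.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume (i), and take a general bundle of degree $g+3$ from Lemma~\ref{lm:exist}. By Theorem~\ref{thm:smooth}, the smooth tropicalizations are cofinal in the inverse system of Corollary~\ref{cor:limit}. This gives (iii), which implies (ii). Finally, a curve with a smooth tropicalization is a Mumford curve by~\cite{Jel20}.
\end{proof}

The theorem also has a purely combinatorial consequence.

\begin{corollary}\label{cor:graphs}
Let $\Gamma$ be a connected metric graph of genus $g\geq2$ without leaves. After attaching finitely many trees with infinite ends, $\Gamma$ becomes a smooth tropical curve of degree $g+3$ inside a tropicalized linear space of dimension three.
\end{corollary}
\begin{proof}
Choose $K$ with $\Lambda=\RR$. By~\cite[Theorem 3.24]{ABBR15}, there is a Mumford curve over $K$ with skeleton $\Gamma$. We apply Theorem~\ref{thm:smooth} to a general bundle of degree $g+3$. This bundle is non-special, so the curve spans a $\PP^3$.
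\end{proof}

\section{Examples and lower bounds}\label{sec:examples}

We close by showing that neither $g+3$ nor $2g+1$ can be lowered, and that generality cannot be replaced by very ampleness. We use the other half of Halphen's theorem: on a curve of genus $g\geq2$, a non-special very ample line bundle has degree at least $g+3$~\cite[Proposition IV.6.1]{Har77}.

\begin{proposition}\label{pr:sharp}
Let $X$ be a Mumford curve of genus $g\geq2$ whose minimal skeleton consists of two vertices joined by $g+1$ edges. If a closed embedding of $X$ in a projective space has a tropicalization that separates the two vertices, then its degree is at least $g+3$.
\end{proposition}
\begin{proof}
The special fiber of the stable model of $X$ consists of two copies of $\PP^1$ that meet in $g+1$ nodes. After scaling, a nonzero regular differential on $X$ extends to a section of the relative dualizing sheaf whose restriction to the special fiber is nonzero.

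This restriction is nonzero on both components. Indeed, if it vanished on one of them, then its residues at all nodes would vanish. On the other component it would then be a regular differential on $\PP^1$, hence zero. Consequently, a quotient of two regular differentials on $X$ has the same absolute value at the two vertices.

Now let $L$ be very ample of degree at most $g+2$. Then $L$ is special, so $\omega_X\otimes L^{-1}$ has a section $t$. Each quotient $s/s'=st/s't$ of sections of $L$ is a quotient of regular differentials. So no set of sections of $L$ separates the two vertices.
\end{proof}

\begin{example}\label{ex:hyperelliptic}
Let $g\geq2$. Choose $\alpha_0,\dots,\alpha_g$ in the valuation ring of $K$ with distinct residues, and $t\in K$ with $0<|t|<1$. Consider the hyperelliptic curve
\[
y\,\big(y+(x-\alpha_0)\cdots(x-\alpha_g)\big)=t.
\]
Its reduction consists of two rational curves that meet transversally in $g+1$ points, so its skeleton is the graph of Proposition~\ref{pr:sharp}. The map given by a special line bundle factors through the canonical map, which is not injective. Hence this curve has no embedding at all of degree less than $g+3$. Together with Theorem~\ref{thm:faithful} and Corollary~\ref{cor:mumford}, this shows that $g+3$ is the answer to both questions of the introduction.
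\end{example}

\begin{example}\label{ex:general}
The hypothesis of Proposition~\ref{pr:sharp} concerns only the stable reduction. It defines a nonempty subset of the moduli space that is open for the valuation topology, and therefore Zariski dense. In characteristic zero, a general curve embeds in $\PP^3$ with degree $\lceil3g/4\rceil+3$~\cite{EH83}. So for a general curve with this skeleton, faithful tropicalization requires about $g/4$ more in degree than a closed embedding does.

If $g\geq5$ and such a curve is not hyperelliptic, then its canonical bundle is very ample of degree $2g-2\geq g+3$. By the proof of Proposition~\ref{pr:sharp}, its sections do not separate the two vertices. Thus Theorem~\ref{thm:faithful} fails if we only assume that $L$ is very ample.
\end{example}

\begin{example}\label{ex:2g}
On any curve of genus $g\geq1$, the bundle $\omega_X(p+q)$ has degree $2g$ and is not very ample. So the bound $2g+1$ in Theorem~\ref{thm:smooth} is optimal for every Mumford curve.
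\end{example}

Our last example shows how little freedom is left in degree $g+3$.

\begin{example}\label{ex:bouquet}
Let $\Gamma$ be a bouquet of $g$ loops $\gamma_1,\dots,\gamma_g$ with a single vertex. By Lemma~\ref{lm:finite}, the residue $c_i$ of $I_{\gamma_i}(D)$ modulo $\ell(\gamma_i)$ is the same for all $D\in|L|_\Gamma$. The bundle $L$ is general exactly when all $c_i$ are nonzero. In that case every section has a zero over each open loop. If $d=g+3$, then over at least $g-3$ of the loops it has exactly one zero, and this zero lies over the point $c_i$.

So we cannot hope to put the zeros of different sections in general position on $\Gamma$. For this reason, the proof of Theorem~\ref{thm:smooth} only asks each section to be simple by itself, and it lets the ends of different sections share initial segments.
\end{example}

\begin{remark}
The number of sections in Theorems~\ref{thm:faithful} and~\ref{thm:smooth} comes from a compactness argument, and we make no claim about its size. The curve spans a $\PP^3$, but its tropicalization is taken in a larger $\PP^N$. We do not know the least possible $N$ in degree $g+3$.
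\end{remark}

\end{document}
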